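\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\qt}{\mathcal{Q}}
\newcommand{\skel}{\mathtt{skel}}
\newcommand{\diag}{\mathtt{diag}}
\DeclareMathOperator{\Aut}{Aut}

\title{Realization Spaces of Reuleaux Polyhedra\\[0.5em]
\large Open Cells and Symmetric Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
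\maketitle

\begin{abstract}
In this paper we determine the realization spaces of Reuleaux polyhedra. A set of $n\ge4$ points of diameter $1$ in $\R^3$ is extremal if it spans the maximum possible number $2n-2$ of diameters. The unit balls around its points then intersect in a Reuleaux polyhedron. Damásdi recently proved that every 2-connected strongly involutive self-dual map is the skeleton of at least one Reuleaux polyhedron.

We show that the Reuleaux polyhedra with a given labeled skeleton on $n$ vertices, taken up to congruence, form a manifold diffeomorphic to $\R^{n-4}$. This is the analog of Steinitz's theorem on realization spaces of convex 3-polytopes. Using a fixed point argument, we deduce that every such map has a realization in which all of its automorphisms are induced by isometries. This is the analog of Mani's theorem, and it confirms a conjecture of Damásdi. Our proof does not use the earlier existence theorem, so it also gives a new proof of that result.
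\end{abstract}

\section{Introduction}

Three classical theorems describe the convex 3-polytopes with a given 3-connected planar skeleton. Steinitz proved that such polytopes exist, and that up to congruence they form an open cell \cite{SR,RG}. Mani proved that one of them displays all the symmetries of the skeleton \cite{Mani}. For Reuleaux polyhedra, the counterpart of the first theorem was recently obtained by Damásdi \cite{D2}. Here we prove the counterparts of the other two.

\subsection{Summary of earlier work}

The \emph{diameter graph} of a finite set $X\subset\R^3$ of diameter $1$ joins the pairs at distance $1$. By the theorem of Grünbaum, Heppes and Straszewicz \cite{Gr,He,St}, conjectured by Vázsonyi, it has at most $2|X|-2$ edges. If equality holds, then $X$ is called \emph{extremal}, and the intersection $\Bc(X)$ of the unit balls centered at its points is a \emph{Reuleaux polyhedron}.

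Kupitz, Martini and Perles \cite{KMP} proved that the vertex set of a Reuleaux polyhedron $\Bc(X)$ is $X$, and that its skeleton $\skel\Bc(X)$ is a 2-connected \emph{strongly involutive self-dual} (SISD) map. This means that it has a self-duality $\tau$ such that $\tau^2$ is the identity and no vertex $v$ lies on the face $\tau(v)$. Parallel edges are allowed.

By \cite{D1}, a 2-connected SISD map $G$ has only one such $\tau$. The quotient of the radial (vertex--face incidence) map of $G$ by $\tau$ is a \emph{simple non-bipartite quadrangulation of the projective plane} (NBQP), and this gives a bijection between the two classes of maps. Its inverse is denoted by $Q\mapsto\diag(Q)$. The NBQP corresponding to $\skel\Bc(X)$ is the \emph{diameter quadrangulation} $\qt(X)$. Its graph is the diameter graph of $X$ \cite{D2}.

The following theorem settled conjectures of Kupitz, Martini and Perles \cite{KMP} and of Montejano, Pauli, Raggi and Roldán-Pensado \cite{MPRR}.

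\begin{theorem}[Damásdi {\cite[Theorems 1.4 and 1.6]{D2}}]\label{thm:old}
Every NBQP is the diameter quadrangulation of an extremal set. Equivalently, every 2-connected SISD map is the skeleton of a Reuleaux polyhedron.
\end{theorem}

Its proof starts from a regular tetrahedron and repeatedly splits a point into two nearby points. This does not describe the whole family of realizations, and it does not keep track of symmetries. The following was left open.

\begin{conjecture}[Damásdi {\cite[Conjectures 11.1 and 11.2]{D2}}]\label{conj:sym}
The extremal set in Theorem \ref{thm:old} can be chosen so that the automorphism group of the given map acts on it by isometries.
\end{conjecture}

\subsection{New results}

Let $Q$ be an NBQP. Its \emph{realization space} $\Rs(Q)$ is the space of congruence classes of extremal sets $X$, labeled by the vertices of $Q$, with $\qt(X)=Q$. Equivalently, it is the space of labeled Reuleaux polyhedra with skeleton $\diag(Q)$. Theorem \ref{thm:old} says that $\Rs(Q)\neq\emptyset$, and the stress-freeness proved in \cite{D2} implies that $\Rs(Q)$ is a smooth manifold. To our knowledge, it was not known whether it is connected. Our first result identifies this manifold.

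\begin{theorem}\label{thm:cell}
For every NBQP $Q$ on $n$ vertices, $\Rs(Q)$ is diffeomorphic to $\R^{n-4}$.
\end{theorem}

Our second result confirms Conjecture \ref{conj:sym}.

\begin{theorem}\label{thm:sym}
Let $Q$ be an NBQP and let $G=\diag(Q)$. There is an extremal set $X\subset\R^3$ with $\qt(X)=Q$ and $\skel\Bc(X)=G$ such that every automorphism of $Q$, and every automorphism of $G$, is induced by an isometry. The symmetry group of the Reuleaux polyhedron $\Bc(X)$ is then isomorphic to $\Aut(G)$.
\end{theorem}

The proof of Theorem \ref{thm:cell} begins like Steinitz's proof by $\Delta Y$ exchanges. If we remove a point of degree three from an extremal set, the intersection of the remaining balls has a second vertex where the point can be put back. This \emph{flip} changes $Q$ but not $\Rs(Q)$. A point of degree two moves on an arc, so it contributes a factor $\R$.

These two steps do not suffice. They get stuck at the duals of pseudoline arrangements, and there are infinitely many of those. We handle these maps by deleting two vertices to create an octagonal face. The realization space of the resulting map is cut into two parts by a hypersurface, and one part is $\Rs(Q)$. By induction both the whole space and the hypersurface are Euclidean spaces, and a theorem of Cantrell and Stallings identifies the two parts.

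A symmetric realization is a fixed point of $\Aut(Q)$ in $\Rs(Q)$. A finite group acting smoothly on a Euclidean space need not have a fixed point. However, we will see that $\Aut(Q)$ is never the icosahedral group, and for the remaining groups a fixed point theorem of Oliver \cite{Ol} applies. Kahn, Saks and Sturtevant \cite{KSS} used that theorem in a similar way in their work on evasiveness.

In Section \ref{sec:prelim} we fix the combinatorial terminology. In Section \ref{sec:spaces} we define realization spaces for maps with larger faces, and in Section \ref{sec:ball} we describe the corresponding ball polytopes. Section \ref{sec:fill} shows how the realization space changes when vertices are added, and Section \ref{sec:reduce} contains the combinatorial reduction. Theorems \ref{thm:cell} and \ref{thm:sym} are proved in Sections \ref{sec:cell} and \ref{sec:sym}. Applications and open problems follow in Sections \ref{sec:appl} and \ref{sec:open}.

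\section{Preliminaries}\label{sec:prelim}

An \emph{even map} is a 2-cell embedding in the projective plane $\Pb^2$ of a simple non-bipartite graph of minimum degree at least two, in which every face has even length. The NBQPs are the even maps whose faces all have length four; each of their faces is bounded by a cycle. The boundary walk of a longer face may repeat vertices. A \emph{corner} of a face is an occurrence of a vertex on its boundary walk.

Let $H=(V,E)$ be an even map. The parity of the length of a closed walk depends only on its homotopy class, and some closed walk is odd. So a closed walk is odd if and only if it is non-contractible. It follows that the lift $\widetilde H$ of $H$ to the sphere is bipartite. It has a \emph{positive} vertex $v^+$ and a \emph{negative} vertex $v^-$ for each $v\in V$, and edges $u^+v^-$ and $u^-v^+$ for each $uv\in E$.

Orient the sphere, and let $\rho_v$ be the cyclic order of the neighbors of $v$ read counterclockwise around $v^+$. The antipodal map reverses orientation, so the order around $v^-$ is the reverse of $\rho_v$. As in \cite[Section 3]{D2}, we call $\rho=(\rho_v)$ a \emph{rotation system} of $H$. It is unique up to reversing all the orders, and together with the graph it determines $H$. The automorphisms of $H$ are the graph automorphisms that take $\rho$ to itself or to its reverse. We fix one of the two rotation systems, and keep the choice consistent when vertices are added or deleted.

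We add vertices in the following way. Take a face $\varphi$ of $\widetilde H$ and at least two of its corners, situated at distinct negative vertices. Join a new vertex $w^+$ inside $\varphi$ to these corners, and project to $\Pb^2$. The result is an even map, which we denote by $H+w$. The corners of a face of $H$ fall into two alternating classes, and each class is negative in one of the two lifts of the face. Hence either class can be used.

We write $\cong$ for ``is diffeomorphic to''.

\section{Realization spaces}\label{sec:spaces}

A \emph{realization} of an even map $H=(V,E)$ is an injective map $x:V\to\R^3$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item $|x_u-x_v|=1$ if $uv\in E$, and $|x_u-x_v|<1$ otherwise.
\item $\det(x_a-x_v,\,x_b-x_v,\,x_c-x_v)<0$ whenever $a,b,c$ are distinct neighbors of $v$ that appear in this cyclic order in $\rho_v$.
\end{enumerate}
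Let $\Rs(H)$ be the space of realizations modulo orientation-preserving isometries. Concretely, we may fix a path $abc$ in $H$ and require that $x_b=0$, that $x_a=(1,0,0)$, and that $x_c$ lies in the half-plane $\R\times(0,\infty)\times\{0\}$. Each class has exactly one such representative, so $\Rs(H)$ is a semialgebraic set.

Condition (R2) says that $\rho_v$ is the counterclockwise order of the diameters at $x_v$, seen from $x_v$. By \cite[Lemma 5.1]{D2}, for an extremal set $X$ these orders form a rotation system of $\qt(X)$. So $\qt(X)=Q$ if and only if $X$ or its mirror image is a realization of $Q$. Only one of the two can be, because $Q$ has a vertex of degree at least three. Thus for NBQPs our definition agrees with the one in the introduction.

The next lemma is essentially contained in \cite[Section 6]{KMP}. We include a short proof.

\begin{lemma}\label{lem:cone}
Let $Y\subset\R^3$ be a finite set of diameter $1$ in which every point is incident to at least two diameters. Let $p\in\Bc(Y)$ and put $N(p)=\{y\in Y:|y-p|=1\}$. Then the vectors $y-p$, $y\in N(p)$, generate a pointed cone, and each of them spans an extreme ray. In particular, any three of them are linearly independent.
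\end{lemma}
\begin{proof}
Any two of these unit vectors have inner product at least $1/2$, so the cone is pointed. Given $y\in N(p)$, choose $y'\in Y\setminus\{p\}$ with $|y-y'|=1$, and put $c=|y'-p|^2/2>0$. For $z\in N(p)$, the inequality $|z-y'|\le|z-p|$ gives $(z-p)\cdot(y'-p)\ge c$, with equality for $z=y$. Therefore the linear function
\[
u\mapsto u\cdot(y'-p)-c\,u\cdot(y-p)
\]
vanishes at $y-p$ and is positive at all the other generators. So $y-p$ spans an extreme ray. Finally, three distinct extreme rays of a pointed cone cannot be coplanar.
\end{proof}

The following argument is the one given after Lemma 7.3 in \cite{D2}.

\begin{lemma}\label{lem:manifold}
At every realization of $H$, the squared edge lengths have linearly independent differentials. Consequently $\Rs(H)$ is a (possibly empty) smooth manifold of dimension $3|V|-|E|-6$.
\end{lemma}
\begin{proof}
A linear dependence is a nonzero function $S:E\to\R$ with $\sum_{u:\,uv\in E}S_{uv}(x_u-x_v)=0$ for all $v$. Suppose the edges in the support of $S$ cover $m$ vertices. There are at most $2m-2$ such edges, by the Grünbaum--Heppes--Straszewicz theorem. So some vertex meets one, two or three of them, and the equation at that vertex contradicts Lemma \ref{lem:cone}. Apart from the edge lengths, all conditions in the definition of a realization are open. Hence the realizations form a manifold of dimension $3|V|-|E|$, and the normalization removes six dimensions.
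\end{proof}

\section{The ball polytope of a realization}\label{sec:ball}

Fix a realization $x$ of an even map $H$. Let $Y=x(V)$ and $B=\Bc(Y)$. We orient $\partial B$ as seen from outside, and we regard $N(p)$ as a subset of $V$. The \emph{facet} of $v\in V$ is $F_v=\{p\in B:|p-x_v|=1\}$.

We recall the face structure of $B$ from \cite{KMP}; see also \cite[Section 4]{D2}. The \emph{vertices} of $B$ are the points of $Y$ and the points that lie in at least three facets. The \emph{edges} are the circular arcs into which the vertices divide the sets $F_u\cap F_v$. Since every point of $Y$ is incident to at least two diameters, none of the balls is redundant, and the vertices and edges form a loopless 2-connected map on $\partial B$ whose faces are the facets \cite[Theorems 5.2 and 6.1]{KMP}. Each facet is an intersection of spherical caps smaller than a hemisphere, so it is a strictly convex spherical disk.

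We call a vertex of $B$ \emph{free} if it is not in $Y$. A free vertex $p$ has $|N(p)|\ge3$.

Put $v^+=x_v$, and choose a point $v^-$ in the interior of $F_v$. If $p$ lies in at least two facets, its \emph{star} consists of the geodesic arcs in $F_v$ from $p$ to $v^-$, for $v\in N(p)$. By convexity, the stars of different points meet only at the points $v^-$. The stars of all the vertices form the radial map of $B$. Its faces are quadrangles, each of which contains exactly one edge of $B$ as a diagonal.

The next lemma is a face-by-face version of the classical count behind the bound $2n-2$. For a similar drawing of the double cover, see Swanepoel \cite{Sw}.

\begin{lemma}\label{lem:draw}
With this notation the following hold.
\begin{enumerate}[label=\alph*)]
\item The stars of the points of $Y$ form a copy of the oriented map $\widetilde H$.
\item If $\varphi$ is a face of this copy of length $2m$, then $\sum_p(|N(p)|-2)=m-2$, where $p$ runs over the free vertices in $\varphi$.
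\item Let $H+w$ be obtained by joining $w^+$ to some corners of $\varphi$. Setting $x_w=p$ gives a realization of $H+w$ if and only if $p$ is an interior point of $\varphi$ whose star ends at exactly these corners.
\end{enumerate}
\end{lemma}
\begin{proof}
We first read off the rotations in the drawing. By the strict convexity of $F_v$ we have:
\begin{enumerate}[label=(\roman*)]
\item The arcs from $v^-$ to three boundary points $p,q,r$ of $F_v$ are in counterclockwise order if and only if $\det(p-x_v,q-x_v,r-x_v)>0$.
\end{enumerate}
Now let $|N(p)|\ge3$. The outer normals of the facets at $p$ are the vectors $p-x_v$, and any three of them are independent. So the edges of $B$ leave $p$ along the extreme rays of the tangent cone $\{u: u\cdot(p-x_v)\le0\text{ for } v\in N(p)\}$, and the facets of $B$ surround $p$ in the same order as the facets of this cone. Three facets of such a cone are in counterclockwise order exactly when their outer normals have positive determinant. Thus:
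\begin{enumerate}[label=(\roman*),start=2]
\item The arcs from $p$ to $a^-,b^-,c^-$ are in counterclockwise order if and only if $\det(x_a-p,x_b-p,x_c-p)<0$.
\end{enumerate}

a) By (R1) the stars of the points of $Y$ form the graph of $\widetilde H$. By (R2), (i) and (ii), the rotation at $v^+$ is $\rho_v$ and the rotation at $v^-$ is its reverse. A connected map on the sphere is determined by its rotations.

b) Let the free vertices in $\varphi$ have $d_1,\dots,d_j$ arcs in their stars. These stars cut $\varphi$ into $1+\sum(d_i-1)$ faces of the radial map. Counting the sides of these quadrangles gives $4+4\sum(d_i-1)=2m+2\sum d_i$, which is the claim.

c) Injectivity and (R1) say that $p\in B\setminus Y$ and that $N(p)$ is the set of neighbors of $w$. Assume this. By (i), condition (R2) at a neighbor $y$ of $w$ says that the star of $p$ reaches $y^-$ in the prescribed corner. If this holds for all the neighbors, then the star lies in the disk $\varphi$, so its rotation at $p$ is the same as that of $w^+$. By (ii), condition (R2) then holds at $w$ as well.
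\end{proof}

\section{Adding vertices to a face}\label{sec:fill}

Throughout this section $H$ is an even map and $\varphi$ is a face of $\widetilde H$.

\subsection{Adding one vertex}

\begin{lemma}\label{lem:two}
Let $a^-,t^+,b^-$ be consecutive corners of $\varphi$, and let $H+w$ be obtained by joining $w^+$ to the first and the third. Then $\Rs(H+w)\cong\Rs(H)\times\R$.
\end{lemma}
\begin{proof}
Let $x$ be a realization of $H$. The stars of free vertices do not reach $t^+$. So the given corner at $t^+$ belongs to a single quadrangle $q$ of the radial map. Its diagonal is an edge $e\subset F_a\cap F_b$ of $B$ that starts at $x_t$.

We claim that the possible positions of $w$ are the interior points of $e$. The star of such a point lies in $q$, so it ends at the two given corners and Lemma \ref{lem:draw}\,c) applies. Conversely, suppose the star of $p$ ends at exactly these two corners. Together with the path $a^-t^+b^-$ it cuts off a disk from $\varphi$ with only two negative corners. This disk contains no free vertex, hence its interior is disjoint from the radial map. So $p\in q$. As $p$ lies in two facets and is not a vertex, it is an interior point of $e$.

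Which of $F_a,F_b$ lies to the left of $e$, when $e$ is directed away from $x_t$, is determined by the oriented map $\widetilde H$. Therefore $e$ is traced by rotating $x_t$ about the directed line $x_ax_b$ in a sense that does not depend on $x$, through the angles $0\le\theta\le\theta(x)$, where $0<\theta(x)<2\pi$. Using the angle as a coordinate, we get
\[
\Rs(H+w)\cong U:=\{(x,\theta)\in\Rs(H)\times(0,2\pi):\theta<\theta(x)\}.
\]
The set $U$ is open, since the rotated point always satisfies the two length equations and the other conditions on it are open. It meets each line $\{x\}\times\R$ in a nonempty interval. Choose a smooth section of $U\to\Rs(H)$ by a partition of unity, and scale $\partial/\partial\theta$ to have unit length in a complete Riemannian metric on $U$. The flow of this field, started on the section, is a diffeomorphism $\Rs(H)\times\R\to U$.
\end{proof}

\begin{lemma}\label{lem:three}
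Let $H+w$ be obtained by joining $w^+$ to $d\ge3$ corners of $\varphi$, and let $\pi:\Rs(H+w)\to\Rs(H)$ forget the new point.
\begin{enumerate}[label=\alph*)]
\item $\pi$ is an injective immersion. Its image consists of the realizations that have a free vertex whose star ends at exactly these corners.
\item If $d=3$, then $\pi$ is a diffeomorphism onto an open set.
\item If $d=3$ and $\varphi$ is a hexagon, then $\pi$ is a diffeomorphism onto $\Rs(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image is given by Lemma \ref{lem:draw}\,c). Two non-crossing stars in a disk cannot share three corners, so $\pi$ is injective. If a tangent vector moves only $x_w$, then the velocity of $x_w$ is orthogonal to three independent vectors, by Lemma \ref{lem:cone}. Hence it is zero, and $\pi$ is an immersion. For $d=3$ the two spaces have the same dimension, which gives b). By Lemma \ref{lem:draw}\,b), a hexagon always contains a free vertex, and its star must end at the three negative corners. This gives c).
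\end{proof}

\subsection{Filling an octagon}

Suppose that $\varphi$ is an octagon whose negative corners are at distinct vertices $y_1^-,y_2^-,y_3^-,y_4^-$, in this order. We define three \emph{fillings} of $\varphi$, each of which divides it into quadrangles.
\begin{itemize}
\item $H_\times$ has one new vertex, joined to $y_1,y_2,y_3,y_4$.
\item $H_{13}$ has two new vertices, joined to $y_1,y_2,y_3$ and to $y_3,y_4,y_1$.
\item $H_{24}$ has two new vertices, joined to $y_4,y_1,y_2$ and to $y_2,y_3,y_4$.
\end{itemize}

\begin{lemma}\label{lem:octagon}
The space $\Rs(H)$ is the disjoint union of open sets $U_{13}\cong\Rs(H_{13})$ and $U_{24}\cong\Rs(H_{24})$ and a smooth hypersurface $Z\cong\Rs(H_\times)$, which is a closed subset. Near each point of $Z$, one side of $Z$ lies in $U_{13}$ and the other side lies in $U_{24}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:draw}\,b), the face $\varphi$ contains either one free vertex with four arcs, or two free vertices with three arcs each. Their stars do not cross, so they form one of the three fillings. This partitions $\Rs(H)$ into sets $Z$, $U_{13}$ and $U_{24}$.

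Let $H+w$ be obtained by joining $w$ to $y_1,y_2,y_3$. By Lemma \ref{lem:three}\,a) and b), the set $U_{13}$ is open and diffeomorphic to $\Rs(H+w)$. The map $H_{13}$ arises from $H+w$ by adding a vertex of degree three to a hexagon. So $U_{13}\cong\Rs(H_{13})$ by Lemma \ref{lem:three}\,c). The same argument applies to $U_{24}$. In particular, $Z$ is closed.

Let $x^0\in Z$, and let $p$ be its free vertex in $\varphi$. For $x$ near $x^0$, consider the circle of points at distance $1$ from $x_{y_1}$ and $x_{y_2}$. Parametrize it near $p$ by arc length as $c(x,s)$, smoothly in $(x,s)$ and with $c(x^0,0)=p$. At $(x^0,0)$, the normal plane of the circle is the plane through $p,x^0_{y_1},x^0_{y_2}$. Since $y_1$ and $y_2$ are consecutive around $p$, statement (ii) in the proof of Lemma \ref{lem:draw} shows that $x^0_{y_3}$ and $x^0_{y_4}$ lie strictly on the same side of this plane. So we may direct the circle so that both functions
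\[
h_j(x,s)=|c(x,s)-x_{y_j}|^2-1\qquad(j=3,4)
\]
have positive derivative in $s$ near $(x^0,0)$. By the implicit function theorem, $h_j$ vanishes there exactly on the graph $s=s_j(x)$ of a smooth function. Put $g=s_4-s_3$.

If $g(x)>0$, then $c(x,s_3(x))$ is at distance $1$ from $x_{y_1},x_{y_2},x_{y_3}$, and at distance less than $1$ from $x_{y_4}$. All other conditions for a realization of $H+w$ hold by continuity. Hence $x\in U_{13}$. In the same way, if $g(x)<0$, then the point $c(x,s_4(x))$ shows that $x\in U_{24}$. If $g(x)=0$, then $x\in Z$.

By Lemma \ref{lem:manifold}, applied to $H_\times$, the differentials of $h_3$ and $h_4$ at $(x^0,0)\in\Rs(H)\times\R$ are independent. They are nonzero multiples of $ds-ds_3$ and $ds-ds_4$, so $dg\ne0$ at $x^0$. Thus $Z$ is a smooth hypersurface, and its sides are as claimed. Finally, $\Rs(H_\times)\to Z$ is a bijective immersion between manifolds of equal dimension, hence a diffeomorphism.
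\end{proof}

\section{Reducing NBQP maps}\label{sec:reduce}

\subsection{Two local operations}

Suppose an NBQP $Q$ has a vertex $w$ of degree two. Deleting $w$ merges two faces into one quadrangle. The embedding is still a 2-cell embedding, so it contains a non-contractible cycle, which is odd. Thus $Q-w$ is an NBQP, and Lemma \ref{lem:two} gives
\begin{equation}\label{eq:two}
\Rs(Q)\cong\Rs(Q-w)\times\R.
\end{equation}

Suppose instead that $Q$ has minimum degree three. Let $v$ be a vertex of degree three, with faces $vb_1a_3b_2$, $vb_2a_1b_3$ and $vb_3a_2b_1$. Then $Q-v$ is an even map with the hexagonal face $b_1a_3b_2a_1b_3a_2$. The vertices $a_1,a_2,a_3$ are distinct: for instance, $a_1=a_2$ would force $b_3$ to have degree two. So joining a new vertex to these three corners gives an NBQP $Q'$ with the same number of vertices as $Q$. We say that $Q'$ is obtained by a \emph{flip}. Applying Lemma \ref{lem:three}\,c) to each of the two lifts of the hexagon, we get
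\begin{equation}\label{eq:flip}
\Rs(Q)\cong\Rs(Q-v)\cong\Rs(Q').
\end{equation}

\subsection{The irreducible maps}

A \emph{simple pseudoline arrangement} is a family of simple non-contractible closed curves in $\Pb^2$, such that any two meet in exactly one point, where they cross, and no three have a common point. We need the cyclic arrangement of $k\ge3$ lines, which can be described as follows.

View $\Pb^2$ as the space of nonzero real binary quadratic forms up to scaling. Fix $k$ points on the real projective line. The forms that vanish at one of these points make up a line in $\Pb^2$, and no three of these $k$ lines are concurrent. Label the gaps between the $k$ points cyclically by $\mathbb Z_k$. For $i\neq j$, the forms with one root in gap $i$ and one in gap $j$ make up a region of the arrangement, which we call $[i,j]=[j,i]$. The forms that have the same sign at all $k$ points make up one more region $z$, and we put $[i,i]=z$.

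Let $M_k$ be the dual map of this arrangement. It has $\binom k2+1$ vertices, and its faces are the quadrangles
\begin{equation}\label{eq:faces}
[i,j],\ [i+1,j],\ [i+1,j+1],\ [i,j+1]\qquad(i\ne j).
\end{equation}
The vertex $z$ has degree $k$, the vertices $[i,i+1]$ have degree three, and all others have degree four.

In the dual of any simple arrangement of $k$ pseudolines, a non-contractible closed walk crosses each pseudoline an odd number of times. So the dual is non-bipartite exactly when $k$ is odd. In particular, $M_k$ is an NBQP for odd $k$. The graph of $M_3$ is $K_4$.

We use two known theorems on curves. A \emph{triangle move} pushes one side of a triangular region across the opposite crossing.

\begin{theorem}[de Graaf and Schrijver \cite{dGS}]\label{thm:dgs}
Consider a finite system of closed curves on a compact surface, with finitely many intersection points, all of which are double crossings. By isotopies, triangle moves, and Reidemeister moves that remove a region with one or two sides, it can be made minimally crossing. That is, each curve, and each pair of curves, then has the least number of crossings possible in its free homotopy class or classes.
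\end{theorem}

\begin{theorem}[Ringel \cite{Ri}; see {\cite[Section 6.4]{OM}}]\label{thm:ringel}
Any two simple arrangements of $k$ pseudolines are connected, up to isomorphism, by a sequence of triangle moves.
\end{theorem}

As a combinatorial operation, the flip is the Y-rotation of Nakamoto and Suzuki \cite{NS}. The following lemma is close to their theorem on $k$-minimal quadrangulations.

\begin{lemma}\label{lem:reduce}
Every NBQP can be transformed by flips either into an NBQP with a vertex of degree two, or into $M_k$ for some odd $k\ge3$.
\end{lemma}
\begin{proof}
Suppose that no NBQP reachable from $Q$ by flips has a vertex of degree two. The dual of $Q$ is 4-regular. Going straight through each of its vertices, we decompose it into closed curves. The regions of this system correspond to the vertices of $Q$, and the number of sides of a region is the degree of the vertex. A triangle move on the curves is a flip of $Q$.

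Apply Theorem \ref{thm:dgs}. By our assumption, a region with fewer than three sides never appears. So only isotopies and triangle moves are used, and we reach an NBQP whose curves are minimally crossing. In such a system on $\Pb^2$ a contractible curve has no crossings, whereas each of our curves has one. Thus all the curves are non-contractible. By minimality they are simple and any two cross exactly once. So they form a simple arrangement of $k\ge2$ pseudolines, and $k$ is odd. By Theorem \ref{thm:ringel}, further flips lead to $M_k$.
\end{proof}

\section{Realization spaces are open cells}\label{sec:cell}

We need one result from differential topology.

\begin{theorem}[Cantrell, Stallings; see {\cite[Theorem 6.1]{CKS}}]\label{thm:hlt}
Let $m\ge4$, and let $Z\subset\R^m$ be a smooth submanifold that is closed as a subset and diffeomorphic to $\R^{m-1}$. Then some diffeomorphism of $\R^m$ takes $Z$ to a hyperplane.
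\end{theorem}

It allows us to use Lemma \ref{lem:octagon} in both directions.

\begin{corollary}\label{cor:both}
In the setting of Lemma \ref{lem:octagon}, suppose that $\Rs(H_\times)\cong\R^{m-1}$ with $m\ge4$. Then $\Rs(H)\cong\R^m$ if and only if $\Rs(H_{13})\cong\Rs(H_{24})\cong\R^m$.
\end{corollary}
\begin{proof}
Since $Z\ne\emptyset$, both $U_{13}$ and $U_{24}$ are nonempty. If $\Rs(H)\cong\R^m$, then by Theorem \ref{thm:hlt} the complement of $Z$ has two components, each diffeomorphic to $\R^m$. These must be $U_{13}$ and $U_{24}$.

Conversely, suppose $U_{13}\cong U_{24}\cong\R^m$. By Lemma \ref{lem:octagon}, $W=U_{13}\cup Z$ is a manifold with boundary $Z$. Push $Z$ into the interior along a closed collar. We get a closed copy of $\R^{m-1}$ in $U_{13}\cong\R^m$, and one of its closed sides is diffeomorphic to $W$. By Theorem \ref{thm:hlt}, $W$ is a closed half-space, and likewise so is $U_{24}\cup Z$. Thus $\Rs(H)$ consists of two closed half-spaces glued by a diffeomorphism of their boundaries. This diffeomorphism extends over a half-space as a product with the identity, so $\Rs(H)\cong\R^m$.
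\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
We use induction on $n$. By Lemma \ref{lem:reduce} and \eqref{eq:flip}, we may assume that $Q$ has a vertex of degree two or that $Q=M_k$. In the first case we are done by \eqref{eq:two}.

Suppose $Q=M_3$, which covers the base case $n=4$. There is only one NBQP on the labeled graph $K_4$, since its faces must be the three 4-cycles. So $\Rs(Q)$ is a single point, the class of the regular tetrahedron.

Now let $Q=M_k$ with $k\ge5$, so that $n\ge11$. We abbreviate $[i,j]$ to $ij$. The six faces \eqref{eq:faces} with $0\le i<j\le3$ tile the octagon
\[
z,\ 01,\ 02,\ 03,\ 04,\ 14,\ 24,\ 34.
\]
These eight vertices are distinct, and the vertices inside are $12$, $13$ and $23$; see Figure \ref{fig:oct}. Put
\[
K=Q-\{12,23\},\qquad H=Q-\{12,23,13\}.
\]
Both are 2-cell embeddings with one octagonal face and all other faces quadrangles. In particular, they contain non-contractible cycles, so they are non-bipartite. The vertex $z$ loses two of its $k$ edges, and each other remaining vertex loses at most one edge. So $H$ and $K$ are even maps.

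\begin{figure}[ht]
\centering
\newcommand{\octagonframe}{%
\foreach \a/\l in {90/z,135/01,180/02,225/03,270/04,315/14,0/24,45/34}
  {\node (v\l) at (\a:1.7) {$\l$};}
\draw (vz)--(v01)--(v02)--(v03)--(v04)--(v14)--(v24)--(v34)--(vz);}
\begin{tikzpicture}[every node/.style={inner sep=1.5pt,font=\small}]
\begin{scope}
\octagonframe
\node (a) at (-0.55,0.45) {$12$};
\node (b) at (0.55,0.45) {$23$};
\node (c) at (0,-0.7) {$13$};
\draw (vz)--(a)--(c)--(b)--(vz);
\draw (a)--(v02); \draw (b)--(v24); \draw (v03)--(c)--(v14);
\node at (0,-2.3) {$Q=M_k$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\octagonframe
\node (c) at (0,-0.7) {$13$};
\draw (v03)--(c)--(v14);
\node at (0,-2.3) {$K$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\octagonframe
\node at (0,-2.3) {$H$};
\end{scope}
\end{tikzpicture}
\caption{The three maps in the induction step. They agree outside the octagon.}
\label{fig:oct}
\end{figure}

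The map $H$ has $n-3$ vertices. Choose either lift of its octagon. The fillings $H_\times$, $H_{13}$ and $H_{24}$ are NBQPs with $n-2$, $n-1$ and $n-1$ vertices. By induction, their realization spaces are diffeomorphic to $\R^{n-6}$, $\R^{n-5}$ and $\R^{n-5}$. Corollary \ref{cor:both} gives $\Rs(H)\cong\R^{n-5}$.

The map $K$ arises from $H$ by joining a new vertex to the ends of the boundary path $03,04,14$. By Lemma \ref{lem:two}, $\Rs(K)\cong\R^{n-4}$.

The octagon of $K$ is $z,01,02,03,13,14,24,34$. Take the lift whose negative corners are
\[
(y_1,y_2,y_3,y_4)=(z,02,13,24).
\]
The filling $K_\times$ is an NBQP with $n-1$ vertices, so $\Rs(K_\times)\cong\R^{n-5}$ by induction. By the other direction of Corollary \ref{cor:both}, the realization spaces of the other two fillings are diffeomorphic to $\R^{n-4}$. One of these fillings is $Q$, because the vertex $12$ is joined to $y_1,y_2,y_3$ and the vertex $23$ is joined to $y_3,y_4,y_1$.
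\end{proof}

\section{Existence of symmetric realizations}\label{sec:sym}

Fix an NBQP $Q$ and let $\Lambda=\Aut(Q)$. If $x$ is a realization and $\sigma\in\Lambda$, then $x\circ\sigma^{-1}$ or its mirror image is a realization, according to whether $\sigma$ preserves or reverses $\rho$. This defines a smooth action of $\Lambda$ on $\Rs(Q)$. The class of $x$ is fixed by $\sigma$ if and only if there is an isometry $A_\sigma$ with $A_\sigma x_v=x_{\sigma(v)}$ for all $v$. So we are looking for a fixed point of $\Lambda$.

We first restrict the group. For 3-connected SISD maps, the possible symmetry groups were classified by Bracho, Paulí Pérez, Montejano and Ramírez-Alfonsín \cite{BPMR}. We need only the following statement, which we prove for all NBQPs.

\begin{lemma}\label{lem:group}
There are subgroups $P\trianglelefteq C\trianglelefteq\Lambda$ such that $P$ is a $2$-group, $C/P$ is cyclic, and $|\Lambda/C|\le2$.
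\end{lemma}
\begin{proof}
Each automorphism of $Q$ has exactly one orientation-preserving lift to $\widetilde Q$. So $\Lambda$ acts faithfully on the sphere, preserving its orientation and the map $\widetilde Q$, and commuting with the antipodal map. Such an action of a finite group is conjugate to an action by rotations. Hence $\Lambda$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. In the first two cases, let $P$ be trivial and let $C$ be a cyclic subgroup of index at most two. For $A_4$ and $S_4$, let $C=A_4$ and let $P$ be its subgroup of order four.

Suppose $\Lambda=A_5$. This group has no subgroup of index two, so it takes positive vertices to positive vertices. An element $g$ of order five has exactly two fixed points on the sphere. The stabilizer of an edge or of a quadrangle has order dividing four, so these points are vertices. They are antipodal, say $v^+$ and $v^-$. The normalizer of $\langle g\rangle$ preserves this pair, and therefore fixes $v^+$. But this normalizer is dihedral of order ten, while a finite group of rotations that fixes a point of the sphere is cyclic. This is a contradiction.
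\end{proof}

Next we replace $\Rs(Q)$ by a compact space.

\begin{lemma}\label{lem:compact}
The space $\Rs(Q)$ contains a compact, contractible, $\Lambda$-invariant smooth submanifold $W$, possibly with boundary.
\end{lemma}
\begin{proof}
Consider the smooth $\Lambda$-invariant function
\[
f(x)=\sum\frac{1}{|x_u-x_v|^2\,\bigl(1-|x_u-x_v|^2\bigr)},
\]
where the sum is over the pairs of distinct non-adjacent vertices. Its sublevel sets are compact. Indeed, a sequence of normalized realizations on which $f$ is bounded has a convergent subsequence. The limit is injective and satisfies (R1). By Lemma \ref{lem:cone}, the determinants in (R2) do not vanish in the limit, so they remain negative.

As $f$ is semialgebraic, it has finitely many critical values, by the semialgebraic Sard theorem \cite[Chapter 9]{BCR}. Let $c$ be larger than all of them, and put $W=\{f\le c\}$. This is a compact invariant submanifold. Since $f$ is proper and has no critical value in $[c,\infty)$, its gradient flow gives a deformation retraction of $\Rs(Q)$ onto $W$. So $W$ is contractible by Theorem \ref{thm:cell}.
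\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
A compact smooth manifold with a smooth action of a finite group has an equivariant triangulation \cite{Il}. After subdividing, we may thus regard $W$ as a finite simplicial complex in which the fixed set of every subgroup of $\Lambda$ is a subcomplex. We now follow Oliver's argument \cite{Ol}, with $P$ and $C$ as in Lemma \ref{lem:group}.

Smith's theorem says that the fixed set of a $p$-group acting on a finite $\mathbb F_p$-acyclic complex is $\mathbb F_p$-acyclic \cite[Chapter III]{Br}. So $W^P$ is $\mathbb F_2$-acyclic. Being a finite complex, it is then also $\mathbb Q$-acyclic. A generator of $C/P$ acts on $W^P$ with Lefschetz number $1$, and its fixed set is $W^C$. The Lefschetz number of a periodic simplicial map is the Euler characteristic of its fixed set, so $\chi(W^C)=1$. Finally, $\Lambda/C$ has order at most two, so the simplices of $W^C$ outside $W^\Lambda$ come in pairs. Hence $\chi(W^\Lambda)$ is odd, and $W^\Lambda\ne\emptyset$.

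Let $x$ represent a fixed point, and let $X$ be its image. Then $\qt(X)=Q$, $\skel\Bc(X)=G$, and every $\sigma\in\Aut(Q)$ is induced by an isometry $A_\sigma$.

Let $\gamma\in\Aut(G)$. The strongly involutive self-duality of $G$ is unique \cite{D1}, so $\gamma$ commutes with it. Therefore the action of $\gamma$ on the radial map $\widetilde Q$ descends to some $\sigma\in\Aut(Q)$. The isometry $A_\sigma$ agrees with $\gamma$ on the vertices $x_v$ and on the facets $F_v$. It also agrees with $\gamma$ on the edges, because an edge of $G$ corresponds to a face of $\widetilde Q$, and such a face is determined by its four vertices.

Conversely, a symmetry of $\Bc(X)$ permutes the centers of the facets. So it preserves $X$ and induces an automorphism of $G$. This automorphism determines the symmetry, since $X$ affinely spans $\R^3$ by Lemma \ref{lem:cone}.
\end{proof}

\section{Further applications}\label{sec:appl}

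\subsection{Deformations of extremal sets}

Theorem \ref{thm:cell} classifies the solutions of Vázsonyi's problem up to deformation.

\begin{corollary}
Let $X$ and $X'$ be extremal sets of $n$ points. Then $X$ can be moved continuously, through extremal sets of $n$ points, to $X'$ or to its mirror image if and only if $\qt(X)$ and $\qt(X')$ are isomorphic.
\end{corollary}
\begin{proof}
Sufficiency is the connectedness of $\Rs(Q)$. For necessity, note that a small motion creates no new diameters. As their number stays $2n-2$, it destroys none either. The determinants in (R2) keep their signs, so the diameter quadrangulation is locally constant.
\end{proof}

\subsection{Diameter graphs with symmetry}

In \cite[Section 9]{D2}, subgraphs of NBQPs are realized as diameter graphs by shortening the unwanted edges. This can be done without losing symmetry.

\begin{corollary}
Let $D$ be a subgraph, with at least one edge, of an NBQP $Q$. Let $\Lambda$ be the group of automorphisms of $Q$ that preserve $D$. Then $D$ is the diameter graph of a set in $\R^3$ on which $\Lambda$ acts by isometries.
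\end{corollary}
\begin{proof}
Write $Q=(V,E)$, and take the realization $x$ from Theorem \ref{thm:sym} with its centroid at the origin. Then $\Lambda$ acts linearly on $(\R^3)^V$ by $(\sigma y)_v=A_\sigma y_{\sigma^{-1}(v)}$, and it fixes $x$. The squared edge length map $(\R^3)^V\to\R^E$ is equivariant, and it is a submersion at $x$ by Lemma \ref{lem:manifold}. Averaging over $\Lambda$ shows that the induced map between the fixed subspaces is also a submersion at $x$. So for small $\varepsilon>0$ there is a $\Lambda$-fixed configuration near $x$ in which the edges of $D$ have length $1$ and the other edges of $Q$ have length $1-\varepsilon$. The points stay distinct, and all other distances stay below $1$. Now discard the points that are not vertices of $D$.
\end{proof}

\section{Open problems}\label{sec:open}

Our reduction ignores the symmetries of $Q$, so it says little about the set of all symmetric realizations.

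\begin{question}
Is the action of $\Aut(Q)$ on $\Rs(Q)\cong\R^{n-4}$ conjugate to a linear action? Is its fixed set at least contractible?
\end{question}

The proof also gives no description of a particular symmetric realization.

\begin{question}
Is there a natural isometry-invariant function on $\Rs(Q)$ with a unique critical point?
\end{question}

Finally, we only needed even maps with at most one face that is not a quadrangle.

\begin{question}
Is $\Rs(H)$ diffeomorphic to $\R^{3|V|-|E|-6}$ for every even map $H=(V,E)$?
\end{question}

\begin{thebibliography}{99}
\small
\bibitem{OM} A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler. \emph{Oriented Matroids}, 2nd ed. Cambridge University Press, 1999.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BPMR} J. Bracho, E. Paulí Pérez, L. Montejano and J. L. Ramírez-Alfonsín. The 10 antipodal pairings of strongly involutive polyhedra. arXiv:2402.13486.
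\bibitem{Br} G. E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.
\bibitem{CKS} J. S. Calcut, H. C. King and L. C. Siebenmann. Connected sum at infinity and Cantrell--Stallings hyperplane unknotting. \emph{Rocky Mountain J. Math.} 42 (2012). Numbering as in arXiv:1010.2707.
\bibitem{D1} G. Damásdi. Geometric realizations with strong self-duality. Part I: Non-bipartite quadrangulations of the projective plane and strongly involutive self-dual graphs. arXiv:2610.06300.
\bibitem{D2} G. Damásdi. Geometric realizations with strong self-duality. Part II: Diameter graphs, Reuleaux polyhedra, and thrackles. arXiv:2610.06340.
\bibitem{dGS} M. de Graaf and A. Schrijver. Making curves minimally crossing by Reidemeister moves. \emph{J. Combin. Theory Ser. B} 70 (1997), 134--156.
\bibitem{Gr} B. Grünbaum. A proof of Vázsonyi's conjecture. \emph{Bull. Res. Council Israel Sect. A} 6 (1956), 77--78.
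\bibitem{He} A. Heppes. Beweis einer Vermutung von A. Vázsonyi. \emph{Acta Math. Acad. Sci. Hungar.} 7 (1956), 463--466.
\bibitem{Il} S. Illman. Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group. \emph{Math. Ann.} 233 (1978), 199--220.
\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant. A topological approach to evasiveness. \emph{Combinatorica} 4 (1984), 297--306.
\bibitem{KMP} Y. S. Kupitz, H. Martini and M. A. Perles. Ball polytopes and the Vázsonyi problem. \emph{Acta Math. Hungar.} 126 (2010), 99--163.
\bibitem{Mani} P. Mani. Automorphismen von polyedrischen Graphen. \emph{Math. Ann.} 192 (1971), 279--303.
\bibitem{MPRR} L. Montejano, E. Pauli, M. Raggi and E. Roldán-Pensado. The graphs behind Reuleaux polyhedra. \emph{Discrete Comput. Geom.} 64 (2020), 1013--1022.
\bibitem{NS} A. Nakamoto and Y. Suzuki. Y-rotation in $k$-minimal quadrangulations on the projective plane. \emph{J. Graph Theory} 69 (2012).
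\bibitem{Ol} R. Oliver. Fixed-point sets of group actions on finite acyclic complexes. \emph{Comment. Math. Helv.} 50 (1975), 155--177.
\bibitem{RG} J. Richter-Gebert. \emph{Realization Spaces of Polytopes}. Lecture Notes in Math. 1643, Springer, 1996.
\bibitem{Ri} G. Ringel. Über Geraden in allgemeiner Lage. \emph{Elem. Math.} 12 (1957), 75--82.
\bibitem{SR} E. Steinitz and H. Rademacher. \emph{Vorlesungen über die Theorie der Polyeder}. Springer, 1934.
\bibitem{St} S. Straszewicz. Sur un problème géométrique de P. Erdős. \emph{Bull. Acad. Polon. Sci. Cl. III} 5 (1957), 39--40.
\bibitem{Sw} K. J. Swanepoel. A new proof of Vázsonyi's conjecture. \emph{J. Combin. Theory Ser. A} 115 (2008), 888--892.
\end{thebibliography}

\end{document}
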